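\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\g}{\mathfrak g}
\newcommand{\bb}{\mathbf b}
\newcommand{\kka}{kk^{\rm alg}}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\id}{{\rm id}}
\newcommand{\ad}{{\rm ad}\,}

\begin{document}
\title{Bivariant $K$-theory and crossed products by Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We show that a locally convex algebra $A$ is isomorphic in $\kka$ to every locally convex crossed product of $A$ by a finite-dimensional Lie algebra, twisted or not. This contains Cuntz's theorem on the Weyl algebra, proves his conjecture on crossed products by a derivation, and applies to all enveloping algebras. The method also covers differential operators on smooth affine varieties. We further prove that the coefficient ring $\kka_0(\C,\C)$ is $\Z$, and that $\kka_*(\C,A)$ is topological $K$-theory for Banach algebras.
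\end{abstract}

\section{Introduction}
In this article we compute invariants in the bivariant theory $\kka$ which Cuntz \cite{Cu} constructed for arbitrary locally convex algebras. The principal computation of \cite{Cu} shows that the Weyl algebra $W$ is isomorphic to $\C$ in this theory. Two questions were left open there. The first is the conjecture \cite[\S14]{Cu} that the crossed product $A\ltimes_\delta\N$ by a derivation is isomorphic to $A$; the Weyl algebra is the case $A=\C[x]$. The second is the determination of $R=\kka_0(\C,\C)$. Without it, the invariants of $W$ are known only as modules over an unknown ring. We answer both questions.

Our main result is Theorem \ref{main}. Let $\g$ be any finite-dimensional complex Lie algebra, and let the locally convex algebra $B$ be a crossed product of $A$ by $\g$, possibly twisted by a cocycle. Then the inclusion $A\to B$ is invertible in $\kka$. For $A=\C$ this covers the Weyl algebras and every enveloping algebra $U(\g)$, including the semisimple case. For $\g=\C$ it is Cuntz's conjecture. The only requirement is that the crossed product be an object of the category, that is, that its multiplication be jointly continuous. This is not automatic (Remark \ref{joint}). The same argument shows that the differential operators on a smooth affine variety are equivalent to the regular functions (Theorem \ref{diff}).

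As to the coefficients, we prove that $R=\Z$ and $\kka_1(\C,\C)=0$. This follows from a description of $\kka_0(\C,A)$ by idempotents, valid for every locally convex algebra $A$ (Theorem \ref{Kth}). For a Banach algebra $A$ the two results together give $\kka_*(\C,B)\cong K^{\rm top}_*(A)$.

The method of \cite{Cu} has been extended to certain $\Z$-graded algebras by Gabriel and Grensing \cite{GG}, and to generalized Weyl algebras over $\C[h]$ by Guti\'errez and Valqui \cite{GV}. A derivation does not in general provide such a grading. The models for our theorem are Quillen's theorem on filtered rings \cite[\S6]{Q}, which needs noetherian and finite Tor-dimension hypotheses, and Block's theorem in periodic cyclic homology \cite{Bl}, which needs a bound on Hochschild homology. We need no homological hypothesis on $A$. The analogue of Cuntz's conjecture in periodic cyclic homology was already known, see \cite[\S14]{Cu}.

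The coefficients were computed by Cuntz and Thom \cite{CT} for a different theory, which is stabilized further by a Schatten ideal; see also \cite{CoT}. This yields a ring homomorphism $R\to\Z$. They remark that its bijectivity might follow from statements in \cite{Ta} whose proofs they could not verify, and we do not use that paper. In the recent work of Datta and Mukherjee \cite{DM} the coefficients for the smooth compact operators $\K$ are still undetermined, because $K_0(\K\hot\,\cdot\,)$ is not known to be diffotopy invariant. Our proof avoids this issue. It rests on the device behind Bass's definition of negative $K$-theory \cite{Ba}: a class can be carried through a boundary map and remain in $K_0$, at the cost of one extra circle variable.

The proof of the main theorem borrows from Takai duality \cite{Tk}, as used in Connes' Thom isomorphism \cite{Co}. We let $\g$ act by linear vector fields on $\C^N$ and obtain a homomorphism $B\to B\hot W_N$, where $W_N=W^{\otimes N}$. After moving the origin to a point where the action is free, this homomorphism can be conjugated into the formal differential operators with coefficients in $A$. Two things remain to be shown. The linear action must be trivial in $\kka$, and formal power series must be fitted into a locally convex algebra without losing the $K$-theory class. We do this in Sections \ref{graded} and \ref{semi}, using a variant of Cuntz's extension for $W$ and Atiyah's rotation trick \cite{At}.

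\section{Locally convex algebras and $\kka$}
We use the terminology of \cite{Cu}. Locally convex algebras are complete and have jointly continuous multiplication. Homomorphisms are continuous, extensions have continuous linear sections, and $\hot$ is the completed projective tensor product. An algebra of countable dimension is locally convex in the fine topology \cite[2.1]{Cu}, and carries this topology unless we say otherwise.

We write $S=\C(0,1)$ for the smooth functions on $[0,1]$ that vanish to infinite order at both ends, and $S^k$ for its $k$-th tensor power. The algebras of finite and of rapidly decreasing matrices are $M$ and $\K$, with matrix units $e_{ij}$, $i,j\ge0$. Products in $\kka$ are written from left to right. A homomorphism $\alpha$ is an \emph{equivalence} if $kk(\alpha)$ is invertible. The following facts are in \cite[\S\S4--8, 10, 15]{Cu}; see also \cite[2.3.1]{CT}.

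\begin{itemize}
\item[(K1)] The theory is diffotopy invariant, split exact and $2$-periodic. The corner inclusions of $A$ into $M_n(A)$, $M\hot A$ and $\K\hot A$ are equivalences. Consequently inner automorphisms induce the identity.

\item[(K2)] An extension $0\to I\to C\to Q\to0$ has a class in $\kka_{-1}(Q,I)$, natural for morphisms of extensions. This class is invertible if $C$ is contractible.

\item[(K3)] There is a graded commutative exterior product $\times$, compatible with composition and with tensor products of homomorphisms.

\item[(K4)] Let $0\to JA\to TA\to A\to0$ be the universal extension, and $\rho_k:J^k\C\to S^k$ the iterated classifying map for the cone extension. The group $\kka_0(\C,A)$ is the inductive limit of the sets of diffotopy classes of homomorphisms $\alpha:J^k\C\to\K\hot A\hot S^k$. The class of an idempotent $p\in A$ is represented at stage $k$ by $e_{00}\otimes p\otimes\rho_k$. If $\alpha$ represents $y$, and $\kappa$ is the class of $\C\to\K$, then
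\begin{equation}\label{taut}
kk(\alpha)=\pm\,kk(\rho_k)\cdot(\kappa\times y\times1_{S^k}).
\end{equation}
(Multiply on the left by the invertible class of the universal $k$-step extension. Up to sign, both sides become the element of $\kka_{-k}$ represented by $\alpha$.)

\item[(K5)] On $m$-algebras, the same construction with the $m$-algebra extension $0\to\hat JA\to\hat TA\to A\to0$ gives the theory $kk$ of \cite{CuDoc}. It has the same formal properties, and there is a natural functor $kk\to\kka$. For a Banach algebra $A$, the group $kk_*(\C,A)$ is naturally isomorphic to $K_*^{\rm top}(A)$. In particular $kk_0(\C,\C)=\Z$.
\end{itemize}

\section{The coefficient ring}
Here $K_0$ is algebraic $K$-theory and $D^+$ is the unitization of $D$. An idempotent in $M_n(D^+)$ is a homomorphism $\C\to M_n(D^+)$. By (K1) this defines a natural map
$$\nu:K_0(D)\to\kka_0(\C,D),$$
compatible with exterior products. It factors through
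$$\bar K_0(D)={\rm coker}\big({\rm ev}_0-{\rm ev}_1:K_0(D[0,1])\to K_0(D)\big).$$
The functor $\bar K_0$ is diffotopy invariant, and inherits split exactness and $M_n$-stability from $K_0$.

The algebra $S^{2k}$ is dense in $C_0(\R^{2k})$ and closed under holomorphic functional calculus. Hence $K_0(S^{2k})=K_0(C_0(\R^{2k}))\cong\Z$. If $\bb$ generates $K_0(S^2)$, then the exterior power $\bb^k$ generates $K_0(S^{2k})$.

\begin{lemma}\label{bott}
The element $\nu(\bb)$ is invertible, both in $kk$ and in $\kka$.
\end{lemma}
\begin{proof}
By periodicity and (K5), $kk_0(\C,S^2)$ is infinite cyclic and its generators are invertible. The image of $\nu(\bb)$ generates $kk_0(\C,C_0(\R^2))\cong\Z$, so $\nu(\bb)$ is a generator. Now apply the functor $kk\to\kka$.
\end{proof}

\begin{lemma}\label{lift}
For each $k$ there is $z_k\in K_0(J^k\C\hot S^k)$ with $(\rho_k\otimes\id)_*z_k=\pm\bb^k$.
\end{lemma}
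\begin{proof}
Fix a unitary $u\in1+S$ of winding number one. Consider an extension $0\to I\to C\to Q\to0$ and a class $z=[p]-[p_0]\in K_0(Q)$, where $p\in M_n(Q^+)$ is an idempotent with scalar part $p_0$. Then
$$\big(p\otimes u+(1-p)\otimes1\big)\big(p_0\otimes u+(1-p_0)\otimes1\big)^{-1}$$
is an invertible matrix over $(Q\hot S)^+$. Its index, for the extension tensored with $S$, is an element $z'\in K_0(I\hot S)$. The construction is purely algebraic and commutes with morphisms of extensions. For the cone extension of a $C^*$-algebra, with continuous functions in place of $S$, the map $z\mapsto z'$ is the Bott isomorphism.

Put $z_0=1$ and $z_{k+1}=z_k'$, using the extension
$$0\to J^{k+1}\C\hot S^k\to TJ^k\C\hot S^k\to J^k\C\hot S^k\to0 .$$
By the definition of $\rho_{k+1}$, this extension maps to the cone extension of $S^{2k}$, and hence to that of $C_0(\R^{2k})$. By induction, the image of $z_k$ generates $K_0(C_0(\R^{2k}))$ for every $k$.
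\end{proof}

By Lemma \ref{bott}, for $z\in K_0(\K\hot A\hot S^{2k})$ there is a unique $\Theta(z)\in\kka_0(\C,A)$ with
$$\nu(z)=\kappa\times\Theta(z)\times\nu(\bb^k).$$
It does not change when $z$ is replaced by $z\otimes\bb$.

\begin{theorem}\label{Kth}
For every locally convex algebra $A$, the map
$$\Theta:\ \varinjlim_k\ \bar K_0(\K\hot A\hot S^{2k})\longrightarrow\kka_0(\C,A)$$
is an isomorphism. The limit is taken along multiplication by $\bb$.
\end{theorem}
\begin{proof}
Let $y$ be represented by $\alpha:J^k\C\to\K\hot A\hot S^k$, and put $z=(\alpha\otimes\id)_*z_k$. By (\ref{taut}) and Lemma \ref{lift},
$$\nu(z)=\nu(z_k)\cdot(kk(\alpha)\times1_{S^k})=\pm\,\nu(\bb^k)\cdot(\kappa\times y\times1_{S^{2k}})=\pm\,\kappa\times y\times\nu(\bb^k).$$
Thus $\Theta(z)=\pm y$, and $\Theta$ is surjective.

Now let $D=\K\hot A\hot S^{2l}$ and let $z\in K_0(D)$ satisfy $\nu(z)=0$. Write $z=[p]-[p']$ with idempotents $p,p'\in M_n(D^+)$. They have the same class in $\kka_0(\C,M_n(D^+))$. By (K4), the homomorphisms $e_{00}\otimes p\otimes\rho_k$ and $e_{00}\otimes p'\otimes\rho_k$ are therefore diffotopic for some $k$. Tensoring with $S^k$ and evaluating on $z_k$ gives
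$$[e_{00}]\otimes z\otimes\bb^k=0\quad\text{in }\bar K_0(\K\hot M_n(D^+)\hot S^{2k}).$$
By stability and split exactness this holds in $\bar K_0(\K\hot D\hot S^{2k})$. The corner inclusion $\K\to\K\hot\K$ is diffotopic to an isomorphism \cite[\S2.2]{Cu}. Hence $z\otimes\bb^k=0$ in $\bar K_0(D\hot S^{2k})$, and $\Theta$ is injective.
\end{proof}

\begin{corollary}\label{R}
For every $m$-algebra $A$ the natural map $kk_*(\C,A)\to\kka_*(\C,A)$ is an isomorphism. In particular $\kka_*(\C,A)\cong K_*^{\rm top}(A)$ for Banach algebras, and
$$\kka_0(\C,\C)=\Z,\qquad\kka_1(\C,\C)=0.$$
\end{corollary}
\begin{proof}
The proofs of \ref{lift} and \ref{Kth} apply without change to $kk$, with $\hat J$ in place of $J$. So $\Theta$ identifies both even groups with the same inductive limit. For the odd groups replace $A$ by $A\hot S$.
\end{proof}

\section{The Weyl algebra as a graded algebra}\label{graded}
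We denote the generators of $W$ by $x$ and $\partial$, with $[\partial,x]=1$, and give them degrees $1$ and $-1$. We grade $M$ by $\deg e_{ij}=i-j$. The algebras
$$\Gamma=(1-\lambda)\C[\lambda],\qquad\Omega=\lambda(1-\lambda)\C[\lambda]$$
are placed in degree $0$. Note that $\Gamma$ is contractible, and that evaluation at $0$ identifies $\Gamma/\Omega$ with $\C$.

On the free $\C[\lambda]$-module with basis $\zeta_0,\zeta_1,\dots$ define
$$X\zeta_n=\zeta_{n+1},\qquad Y\zeta_0=0,\qquad Y\zeta_n=(n-\lambda)\zeta_{n-1}\quad(n\ge1),$$
and let $\sigma$ be the linear map on $W$ given by
$$\sigma(x^a\partial^b)=X^aY^b(1-\lambda e_{00}).$$
The following extension is a variant of the one in \cite[\S11]{Cu}.

\begin{lemma}\label{ext}
The pairs $(w,\sigma(w)+m)$ with $w\in W$ and $m\in\Omega\otimes M$ form a graded algebra $E$. There is a morphism of graded extensions
$$\begin{array}{ccccccccc}
0&\to&\Omega&\to&\Gamma&\to&\C&\to&0\\
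&&\downarrow&&\downarrow&&\downarrow&&\\
0&\to&\Omega\otimes M&\to&E&\to&W&\to&0
\end{array}$$
whose outer arrows are the corner inclusion and the unit.
\end{lemma}
\begin{proof}
For $n>b$, the operator $\sigma(x^a\partial^b)$ acts on $\zeta_n$ as $x^a\partial^b$ acts on the function $x^{n-\lambda}$. So for $w=x^a\partial^b$ and $w'=x^{a'}\partial^{b'}$,
\begin{equation}\label{curv}
\big(\sigma(w)\sigma(w')-\sigma(ww')\big)\zeta_n=0\qquad(n>b+b').
\end{equation}
At $\lambda=0$, $\sigma$ is the representation of $W$ on $\C[x]$. At $\lambda=1$ it kills $\zeta_0$ and is the same representation on the span of $\zeta_1,\zeta_2,\dots$. Hence $\sigma(w)\sigma(w')-\sigma(ww')\in\Omega\otimes M$. Also $\sigma(w)$ has finite rows and columns, so it multiplies $\Omega\otimes M$ into itself. The middle arrow sends $f$ to $\big(f(0),\,f(0)(1-e_{00})+fe_{00}\big)$.
\end{proof}

For a $\Z$-graded algebra $D$ of countable dimension, let $D^\#$ be the algebra of finite $\Z\times\Z$-matrices whose $(i,j)$ entry lies in $D_{i-j}$. Write $d[i,j]$ for the matrix with the single entry $d$. The functor $D\mapsto D^\#$ is exact, and there is an isomorphism
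\begin{equation}\label{stab}
(D\otimes M)^\#\cong D^\#\otimes M,\qquad(d\otimes e_{kl})[i,j]\mapsto d[i-k,j-l]\otimes e_{kl},
\end{equation}
which respects the corner inclusions. Let $\eta_D:D\to D\otimes W$ be the map $d\mapsto d\otimes1$.

\begin{proposition}\label{smash}
The map $\eta_D^\#:D^\#\to(D\otimes W)^\#$ is an equivalence.
\end{proposition}
\begin{proof}
Tensor the diagram in \ref{ext} with $D$ and apply $\#$. Let $c_D$ be the class of the lower row. The class of the upper row is invertible, since $D^\#\otimes\Gamma$ is contractible. The left arrow is an equivalence by (\ref{stab}). Hence $kk(\eta_D^\#)\,c_D$ is invertible. The element $r_D=c_D\,(kk(\eta_D^\#)\,c_D)^{-1}$ satisfies $kk(\eta_D^\#)\,r_D=1$ and is natural in $D$.

The homomorphisms $W\to W\otimes W$ given by
$$x\mapsto\cos s\;x_1+\sin s\;x_2,\qquad\partial\mapsto\cos s\;\partial_1+\sin s\;\partial_2$$
form a graded diffotopy between the two inclusions. So $\eta_{D\otimes W}^\#$ is diffotopic to $(\eta_D\otimes\id_W)^\#$. By naturality,
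$$r_D\,kk(\eta_D^\#)=kk((\eta_D\otimes\id_W)^\#)\,r_{D\otimes W}=kk(\eta_{D\otimes W}^\#)\,r_{D\otimes W}=1.\qedhere$$
\end{proof}

Let $W_N^0$ be the degree zero part of $W_N=W^{\otimes N}$. It contains the linear vector fields $x_i\partial_j$. Its action on the constant polynomials defines a character $\varepsilon:W_N^0\to\C$.

\begin{proposition}\label{linear}
The inclusion $W_N^0\to W_N$ and the homomorphism $w\mapsto\varepsilon(w)1$ have the same class in $\kka_0(W_N^0,W_N)$.
\end{proposition}
\begin{proof}
The graded modules $F=\C[x_1,\dots,x_N]$ and $F'=W_N/\sum W_Nx_i$ have Hilbert series $H=(1-q)^{-N}$ and $H'=(1-q^{-1})^{-N}$, expanded in $q$ and $q^{-1}$ respectively. Thus
$$(1-q)^{N-1}H+q^{-1}(1-q^{-1})^{N-1}H'=\sum_{m\in\Z}q^m .$$
Expand the two Laurent polynomials and separate the terms by sign. This gives finite sums $V^+$ and $V^-$ of shifts of $F$ and $F'$ such that $\dim V_m^+=\dim V_m^-+1$ for all $m$. Only the unshifted copy of $F$ contributes in degree $0$. So $V_0^-=0$, and $W_N^0$ acts on the line $V_0^+$ by $\varepsilon$.

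Choose isomorphisms $V_m^+\cong\C\oplus V_m^-$, and let $\ell_{ij}:V_j^+\to V_i^+$ be the matrix units between the summands $\C$. Put $M'=\bigoplus_{i,j}{\rm Hom}(V_j^+,V_i^+)\cong M$. Define homomorphisms $\alpha,\alpha':W_N^\#\to W_N\otimes M'$ by
$$\alpha(w[i,j])=w\otimes\ell_{ij}+1\otimes w|_{V_j^-},\qquad\alpha'(w[i,j])=1\otimes w|_{V_j^+}.$$
They coincide on $\C^\#$, since both send $1[m,m]$ to the projection onto $V_m^+$. By $N$ applications of \ref{smash}, $\C^\#\to W_N^\#$ is an equivalence. Hence $kk(\alpha)=kk(\alpha')$. For $w\in W_N^0$ we have
$$\alpha(w[0,0])=w\otimes\ell_{00},\qquad\alpha'(w[0,0])=\varepsilon(w)1\otimes\ell_{00},$$
and the assertion follows from (K1).
\end{proof}

\section{Seminorms on formal differential operators}\label{semi}
We will have to conjugate by a formal power series. The algebra $\C[[x]][\partial]$ cannot be used for this with its natural topology: $x^n$ eventually vanishes in each seminorm, while $\partial^nx^n$ has constant term $n!$. We therefore construct completions adapted to one given series.

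\subsection{Tempered algebras}
A \emph{tempered space} is a vector space with a distinguished countable basis, in which each basis vector $e$ has a \emph{degree} $n(e)\in\Z$ and an \emph{order} $d(e)\in\N$ with $n(e)\ge-d(e)$. A linear map $f$ between such spaces is \emph{tempered} if it preserves degrees and if for each $k$ there is $l$ such that $d(e)\le k$ implies
$$f(e)=\sum_{d(e')\le l}c_{e'}e',\qquad\sum|c_{e'}|\le l\,(1+|n(e)|)^l .$$
In a tensor product, degrees and orders are added. If $e\otimes e'$ has order at most $k$, then $|n(e)|\le|n(e\otimes e')|+k$. Hence tensor products of tempered maps are tempered.

An algebra is tempered if its multiplication is. An extension is tempered if its two arrows, a linear section and the associated projection onto the ideal are tempered. A tempered space has \emph{finite type} if it has only finitely many basis vectors of each order. Every degree preserving linear map on such a space is tempered.

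We regard $\Omega$ and $\Gamma$ as algebras of finite type by numbering a basis, and $M$ by putting $d(e_{ij})=i+j$. We write $L$ for the same algebra $M$ with $d(e_{ij})=j$. The algebra $W$ gets the basis $x^a\partial^b$, of order $b$. It is tempered by the Leibniz rule.

Choose $0=s_0<s_1<\dots$ tending to $1$, and smooth functions $\chi_i$ on $[0,1]$ with $\chi_i=0$ on $[0,s_i]$ and $\chi_i=1$ on $[s_{i+1},1]$. Let $\tilde P\subset\C(0,1]$ be the algebra generated by the $\chi_i$, and $P\subset S$ the ideal of its elements that vanish at $1$. We regard $P$ and $\tilde P$ as algebras of finite type in degree $0$.

\begin{lemma}\label{temp}
The algebras $E$ and $E'=\tilde P\otimes M$ have tempered structures for which
$$0\to\Omega\otimes L\to E\to W\to0,\qquad0\to P\otimes M\to E'\to L\to0$$
are tempered extensions.
\end{lemma}
\begin{proof}
In each case take the basis of the ideal together with lifts of the basis of the quotient, keeping degrees and orders. The lifts are $\sigma(x^a\partial^b)$ and $\chi_ie_{ij}$. We must check that the multiplications are tempered. Consider two basis vectors of bounded order.

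The nonzero entry in column $n$ of $\sigma(x^a\partial^b)$, if there is one, is a polynomial in $\lambda$ of degree at most $b+1$. The absolute values of its coefficients add up to at most $2(1+n)^b$. By (\ref{curv}), $\sigma(w)\sigma(w')-\sigma(ww')$ involves only the columns up to $b+b'$. The products $\sigma(x^a\partial^b)e_{ij}$ and $e_{ij}\sigma(x^a\partial^b)$ involve only the columns $j$ and $j-a+b$, respectively. Thus all orders stay bounded and all coefficients grow polynomially in the degree.

In $E'$ we have
$$(\chi_ie_{ij})(\chi_je_{jk})=\chi_ie_{ik}+\chi_i(\chi_j-1)e_{ik},$$
and the last term vanishes for $i>j$. Each $f\in P$ vanishes near $1$, so $(\chi_ie_{ij})(fe_{jk})=0$ for large $i$. It follows that, in bounded order, only finitely many products have a nonzero component in $P\otimes M$.
\end{proof}

\subsection{Completions}
Fix a unital locally convex algebra $B$ and a series $g\in B[[x_1,\dots,x_N]]$ with constant term $1$. Write $g=\sum g_\alpha x^\alpha$ and $g^{-1}=\sum g'_\alpha x^\alpha$.

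Consider the increasing sequences $\pi=(p_1,p_2,\dots)$ of continuous seminorms on $B$ with $p_m(bb')\le p_{m+1}(b)p_{m+1}(b')$. Every continuous seminorm starts such a sequence. For each $\pi$ choose a convex function $\varphi$ on $[0,\infty)$ with $\varphi(0)=0$ and $\varphi(t)\ge t$, and put
$$u_m(n)=\exp\big(-\varphi(4^{-m}\max(n,0))\big).$$
We take $\varphi$ so large that
\begin{equation}\label{conv}
\sum_\alpha\big(p_m(g_\alpha)+p_m(g'_\alpha)\big)\,u_m(|\alpha|)<\infty\qquad\text{for all }m.
\end{equation}
This is possible by a diagonal argument, since (\ref{conv}) follows from countably many lower bounds on $\varphi$, each needed only for large arguments.

For all $k,l,m$ there is a constant $c$ such that
\begin{equation}\label{weight}
(1+|n+n'|)^l\,u_m(n+n')\le c\,u_{m+1}(n)\,u_{m+1}(n')\qquad(n,n'\ge-k).
\end{equation}
To see this, put $t=4^{-m-1}\max(n,n')$. Apart from finitely many pairs we have $t>k$, and then $4^{-m}(n+n')\ge3t$. By convexity $\varphi(3t)\ge2\varphi(t)+t$. So $u_m(n+n')\le e^{-t}u_{m+1}(n)u_{m+1}(n')$, which proves (\ref{weight}).

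Let $A$ be a closed subalgebra of $B$, possibly $B$ itself, and let $C$ be a tempered space. We define $\Phi_A(C)$ as the space of formal sums $\sum_ea_e\otimes e$, $a_e\in A$, for which all the seminorms
$$\Big\|\sum a_e\otimes e\Big\|_{\pi,m,v}=\sum_ep_m(a_e)\,v(d(e))\,u_m(n(e))$$
are finite. Here $v$ runs through all functions $\N\to(0,\infty)$. This space is complete and contains $A\otimes C$ as a dense subspace. It is closed in $\Phi_B(C)$, and there is a continuous map $A\hot C\to\Phi_A(C)$.

\begin{lemma}\label{Phi}
\begin{itemize}
\item[(a)] Tempered linear maps induce continuous maps under $\Phi_A$.
\item[(b)] $\Phi_A$ takes tempered algebras to locally convex algebras, and tempered extensions to extensions.
\item[(c)] If $C$ has finite type, then $\Phi_A(D\otimes C)=\Phi_A(D)\hot C$ for every tempered space $D$.
\end{itemize}
\end{lemma}
\begin{proof}
We use the elementary fact that any function $c(i,j)$ on $\N\times\N$ is bounded by $v'(i)v'(j)$ for a suitable $v'$. For a tempered algebra, (\ref{weight}) gives
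$$\|aa'\otimes ee'\|_{\pi,m,v}\le c(d(e),d(e'))\;p_{m+1}(a)\,u_{m+1}(n(e))\;p_{m+1}(a')\,u_{m+1}(n(e')).$$
Hence $\|ww'\|_{\pi,m,v}\le\|w\|_{\pi,m+1,v'}\|w'\|_{\pi,m+1,v'}$. The same estimate with $n'=0$ proves (a), and (b) follows.

In (c), both sides are completions of $A\otimes D\otimes C$. Let $e$ and $f$ run through the bases of $D$ and $C$. The weights attached to $e\otimes f$ on the two sides are
$$v(d(e)+d(f))\,u_m(n(e)+n(f))\qquad\text{and}\qquad v(d(e))\,u_m(n(e))\,\omega(f),$$
where $\omega$ is an arbitrary positive function. Since $u_m\le1$, (\ref{weight}) bounds each of $u_m(n(e))$ and $u_m(n(e)+n(f))$ by the other, with $m+1$ in place of $m$, up to a constant depending on $d(e)$ and $f$. For a given value of $d(e)+d(f)$ there are only finitely many pairs $(d(e),f)$. The constants can therefore be absorbed into $v$ and $\omega$, and the two families of seminorms are equivalent.
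\end{proof}

Put $\hat A=\Phi_A(W_N)$, and let $\hat\eta_A:A\to\hat A$ be the inclusion.

\begin{proposition}\label{retr}
There are elements $r_A\in\kka_0(\hat A,A)$ with $kk(\hat\eta_A)\,r_A=1_A$, and such that
$$kk(\hat\iota)\,r_B=r_A\,kk(\iota)$$
for the inclusions $\iota:A\to B$ and $\hat\iota:\hat A\to\hat B$.
\end{proposition}
\begin{proof}
It suffices to construct such a retraction for $\eta:\Phi_A(D)\to\Phi_A(D\otimes W)$, for every tempered algebra $D$, and to iterate. Put $A'=\Phi_A(D)$. Tensor the two extensions of \ref{temp} with $D$ and $D\otimes\Omega$ respectively, and apply $\Phi_A$. By \ref{Phi}, the product of the two classes lies in
$$\kka_{-2}\big(\Phi_A(D\otimes W),\,A'\hot\Omega\hot P\hot M\big).$$
Let $c$ be its image under the inclusion $P\to S$.

The first extension receives the morphism of \ref{ext}. The second receives the morphism $f\mapsto fe_{00}$ from $0\to P\to\tilde P\to\C\to0$, and this extension maps to $0\to S\to\C(0,1]\to\C\to0$. By (K2) and \ref{Phi}(c), $kk(\eta)\,c$ is therefore the product of the classes of
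\begin{gather*}
0\to A'\hot\Omega\to A'\hot\Gamma\to A'\to0,\\
0\to A'\hot\Omega\hot S\to A'\hot\Omega\hot\C(0,1]\to A'\hot\Omega\to0,
\end{gather*}
and of a corner inclusion. All three factors are invertible. The required retraction is $c\,(kk(\eta)\,c)^{-1}$. Every step is natural for the inclusion $A\subset B$.
\end{proof}

\section{Crossed products}
We write $B[[x]][\partial]$ for the differential operators in $x_1,\dots,x_N$ with coefficients in $B[[x]]$. The variables $x_i$ and $\partial_i$ commute with $B$.

\begin{proposition}\label{crit}
Let $B$ be a unital locally convex algebra, $A$ a closed subalgebra containing $1$, and $\Sigma\supset A$ a set which generates a dense subalgebra of $B$. Suppose that there are a homomorphism $\phi:B\to B\hot W_N$ and a series $g\in B[[x]]$ with constant term $1$ such that
\begin{itemize}
\item[(a)] $\phi$ agrees with $b\mapsto b\otimes1$ on $A$, and has the same class in $\kka$ as that map;
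\item[(b)] $\phi(b)\in B\otimes W_N$ and $g^{-1}\phi(b)g\in A[[x]][\partial]$ for all $b\in\Sigma$.
\end{itemize}
Then the inclusion $\iota:A\to B$ is an equivalence.
\end{proposition}
\begin{proof}
Form $\hat A\subset\hat B$ with respect to $g$. By (\ref{conv}), $g$ and $g^{-1}$ lie in $\hat B$. For elements of $\hat B$ that belong to $B[[x]][\partial]$, the product in $\hat B$ is the formal one, because truncations converge and the coefficients depend continuously on the element. So the homomorphism $\theta(b)=g^{-1}\phi(b)g$ maps $\Sigma$ into $\hat A$. Since $\hat A$ is closed, $\theta$ is a homomorphism $B\to\hat A$. Put
$$y=kk(\theta)\,r_A\in\kka_0(B,A).$$
Inner automorphisms of $\hat B$ act trivially, so (a) gives $kk(\hat\iota\circ\theta)=kk(\hat\eta_B)$. By \ref{retr},
$$y\cdot kk(\iota)=kk(\theta)\,kk(\hat\iota)\,r_B=kk(\hat\eta_B)\,r_B=1_B .$$

For $a\in A$, the element $\theta(a)=g^{-1}ag$ is a power series in $x$ with constant term $a$. The substitution $x\mapsto sx$, $0\le s\le1$, is a diffotopy on the closure of $A[x]$ in $\hat A$. Indeed, derivatives in $s$ produce only factors that are polynomial in the degree, and these are controlled by (\ref{weight}). Hence $\theta\circ\iota$ is diffotopic to $\hat\eta_A$, and $kk(\iota)\cdot y=1_A$.
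\end{proof}

Let $\g$ be a complex Lie algebra with basis $\xi_1,\dots,\xi_d$. The ordered monomials $\xi^\alpha$ form a basis of $U(\g)$.

\begin{definition}\label{cp}
Let $B$ be a unital locally convex algebra and $A$ a closed subalgebra containing $1$. We call $B$ a \emph{crossed product of $A$ by $\g$} if there is a linear map $t:\g\to B$ such that
\begin{equation}\label{rel}
[t_\xi,A]\subset A,\qquad[t_\xi,t_{\xi'}]-t_{[\xi,\xi']}\in A\qquad(\xi,\xi'\in\g),
\end{equation}
and such that $a\otimes\xi^\alpha\mapsto at^\alpha=a\,t_{\xi_1}^{\alpha_1}\cdots t_{\xi_d}^{\alpha_d}$ identifies $B$, as a locally convex space, either with $A\hot U(\g)$ or with the direct sum $\bigoplus_\alpha A\otimes\xi^\alpha$.
\end{definition}

The second topology is the one used in \cite[\S14]{Cu}. The proof is the same for both.

\begin{theorem}\label{main}
If $B$ is a crossed product of $A$ by a finite-dimensional Lie algebra $\g$, then the inclusion $A\to B$ is invertible in $\kka$.
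\end{theorem}
\begin{proof}
We verify the hypotheses of \ref{crit} for $\Sigma=A\cup t(\g)$.

The commutation relations underlying (\ref{rel}) reduce every word in $\Sigma$ to a sum of terms $at^\alpha$, and this expression is unique. So they are defining relations over $A$ for the algebra generated by $\Sigma$. Hence
$$\Delta(a)=a\otimes1,\qquad\Delta(t_\xi)=t_\xi\otimes1+1\otimes\xi$$
defines a homomorphism on that algebra. The formula $\Delta(at^\alpha)=\sum_\beta\binom\alpha\beta at^\beta\otimes\xi^{\alpha-\beta}$ shows that it extends continuously to $\Delta:B\to B\hot U(\g)$.

By Ado's theorem we may assume $\g\subset M_n(\C)$. Let $V=M_n(\C)\cong\C^N$, with $\g$ acting by left multiplication, and let $v$ be the identity matrix. Then $\xi\mapsto\xi v$ is injective. The linear vector fields
$$(\mu(\xi)f)(x)=\frac d{ds}\Big|_{s=0}f(e^{-s\xi}x)$$
define a homomorphism $\mu:U(\g)\to W_N^0$, and $\varepsilon\circ\mu$ is the counit. Let $\mu_s:U(\g)\to W_N$ be obtained from $\mu$ by the substitution $x\mapsto x+sv$, and put
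$$\phi=(\id_B\otimes\mu_1)\circ\Delta .$$
The $\mu_s$ form a diffotopy. By \ref{linear}, $\mu_1$ therefore has the same class as the counit followed by the unit of $W_N$. By (K3), $\phi$ has the same class as $b\mapsto b\otimes1$. This proves (a).

Let $G$ be the simply connected complex Lie group of $\g$, and $V'$ a complement of $\g v$ in $V$. The map $G\times V'\to V$, $(h,v')\mapsto h(v+v')$, is biholomorphic near $(1,0)$. The first component of its inverse is a germ $\gamma:(V,v)\to(G,1)$ with $\gamma(hx)=h\gamma(x)$. Write $\gamma(v+x)=\exp H(x)$, and regard $H$ as an element of $\g[[x]]$ without constant term. Equivariance gives $\mu(\xi)\gamma=-\xi\gamma$. Multiplying by $\gamma^{-1}$ and using the formula for the derivative of the exponential, we obtain
\begin{equation}\label{MC}
e^{-\ad H}\xi+\frac{1-e^{-\ad H}}{\ad H}\big(\mu_1(\xi)H\big)=0 .
\end{equation}

Now put $T=t_H\in B[[x]]$ and $g=e^T$. For $a\in A$ we have $g^{-1}ag=e^{-\ad T}a\in A[[x]]$. Moreover
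$$g^{-1}\phi(t_\xi)g=\mu_1(\xi)+\Big(e^{-\ad T}t_\xi+\frac{1-e^{-\ad T}}{\ad T}\big(\mu_1(\xi)T\big)\Big).$$
By (\ref{rel}), $A\oplus t(\g)$ is a Lie algebra with ideal $A$ and quotient $\g$. The series in large parentheses has its coefficients in this Lie algebra. Its image in $\g[[x]]$ is the left side of (\ref{MC}), so it lies in $A[[x]]$. This proves (b).
\end{proof}

\begin{corollary}[Cuntz's conjecture]\label{conj}
Let $\delta$ be a continuous derivation of a locally convex algebra $A$. Whenever $A\ltimes_\delta\N$ is a locally convex algebra, the inclusion $A\to A\ltimes_\delta\N$ is invertible in $\kka$.
\end{corollary}
\begin{proof}
Take $\g=\C$. If $A$ has no unit, adjoin one and use split exactness.
\end{proof}

\begin{remark}\label{joint}
Suppose that $\g$ acts on a unital algebra $A$ by continuous derivations. The product on $A\hot U(\g)$ is jointly continuous if and only if for each continuous seminorm $p$ there are a continuous seminorm $q$ and constants $c_\alpha$ with
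$$p(\xi^\alpha\cdot a)\le c_\alpha\,q(a)\qquad\text{for all }a\text{ and }\alpha.$$
The condition is necessary, also for the direct sum topology, because $\xi^\alpha\cdot a$ is the constant coefficient of $t^\alpha a$. It is sufficient by the Leibniz rule and the bound $c(i,j)\le v'(i)v'(j)$ used in \ref{Phi}.

The condition holds for Banach algebras and for algebras of countable dimension. By Cauchy's estimates it holds for holomorphic vector fields acting on the holomorphic functions on a complex manifold. It fails for $d/d\theta$ on $C^\infty(S^1)$. Thus, contrary to a statement in \cite[\S14]{Cu}, $A\ltimes_\delta\N$ is not always a locally convex algebra. The hypothesis in \ref{conj} is needed for the conjecture to make sense.
\end{remark}

\begin{corollary}
Let $B$ be a crossed product of a Banach algebra $A$ by $\g$. Then $\kka_*(\C,B)\cong K_*^{\rm top}(A)$. If $B$ is $W_n$ or the enveloping algebra of a finite-dimensional Lie algebra, then $B$ is isomorphic to $\C$ in $\kka$, and
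$$\kka_0(\C,B)=\Z\cdot[1],\qquad\kka_1(\C,B)=0.$$
\end{corollary}
\begin{proof}
Combine \ref{main} and \ref{R}. The algebra $W_n$ is a crossed product of $\C$ by the abelian Lie algebra $\C^{2n}$.
\end{proof}

\begin{remark}
Corollary \ref{conj} does not extend to arbitrary Ore extensions. Let $A=\C[y]/(y^2)$, with the automorphism $y\mapsto-y$ and the skew derivation $y\mapsto1$. The Ore extension $B$ is generated by $y$ and $t$ with $y^2=0$ and $ty+yt=1$. It is isomorphic to $M_2(\C[c])$ by $y\mapsto e_{10}$, $t\mapsto e_{01}+ce_{10}$. Both $A$ and $B$ are isomorphic to $\C$ in $\kka$. But the inclusion is multiplication by $2$, which is not invertible in $R=\Z$.
\end{remark}

\section{Differential operators}
The vector fields on a variety need not be spanned, as a free module, by a finite-dimensional Lie algebra. Proposition \ref{crit} applies nevertheless, with a closed embedding taking the place of Ado's theorem.

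\begin{theorem}\label{diff}
Let $Z$ be a smooth affine variety over $\C$. The inclusion of the algebra $\mathcal O(Z)$ of regular functions into the algebra $\mathcal D(Z)$ of differential operators is invertible in $\kka$.
\end{theorem}
\begin{proof}
Put $A=\mathcal O(Z)$ and $B=\mathcal D(Z)$. The set $\Sigma$ of functions and vector fields generates $B$. Choose a closed embedding $f=(f_1,\dots,f_N):Z\to\C^N$. The automorphisms $(z,x)\mapsto(z,x+sf(z))$ of $Z\times\C^N$ act on $\mathcal D(Z\times\C^N)=B\otimes W_N$. Restricting to $B\otimes1$ gives homomorphisms $\phi_s$, polynomial in $s$, with
$$\phi_s(a)=a\otimes1,\qquad\phi_s(\xi)=\xi\otimes1+s\sum_i\xi(f_i)\otimes\partial_i$$
for functions $a$ and vector fields $\xi$. So $\phi=\phi_1$ satisfies \ref{crit}(a).

Let $\mathcal R$ be the completion of $\C[y_1,\dots,y_N]$ along the ideal of $f(Z)$. The substitution $y_i\mapsto f_i-x_i$ maps this ideal into $(x)\subset A[[x]]$, and so extends to $\mathcal R\to A[[x]]$. The derivations $\phi(\xi)$ kill the elements $f_i-x_i$, and hence the whole image of $\mathcal R$. Since $Z$ is smooth, $\mathcal R\to A$ has a multiplicative section. Composing, we get a homomorphism
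$$\gamma=\sum\gamma_\alpha x^\alpha:A\to A[[x]],\qquad\gamma_0=\id,$$
whose image is killed by every $\phi(\xi)$.

Multiplicativity gives $[\gamma_\alpha,a]=\sum_{\beta<\alpha}\gamma_{\alpha-\beta}(a)\gamma_\beta$. By induction $\gamma_\alpha$ is a differential operator of order at most $|\alpha|$. Thus $g=\sum\gamma_\alpha x^\alpha$ belongs to $B[[x]]$. It acts on $A[[x]]$ as the $\C[[x]]$-algebra automorphism that extends $\gamma$.

The algebra $B[[x]][\partial]$ acts faithfully on $A[[x]]$. In this representation $g^{-1}ag$ is multiplication by $g^{-1}(a)\in A[[x]]$. The operator $g^{-1}\phi(\xi)g$ is an $x$-adically continuous derivation of $A[[x]]$ which vanishes on $A$. It is therefore of the form $\sum a_i\partial_i$ with $a_i\in A[[x]]$. This proves \ref{crit}(b).
\end{proof}

\end{document}
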